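\documentclass[pra,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}

\begin{document}

\title{Tight and unconditional verification of quantum gate counts with dihedral coset samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the dihedral coset problem (DCP) challenge of Lin and Wen, a small quantum verifier tests a prover's processor through a one-way quantum channel. We show that this challenge can be passed without any two-qubit gate, and we replace it by one that certifies how many gates were used. The verifier sends $m$ signed DCP samples of $n+1$ qubits and then announces $m$ random polynomials of a fixed degree $d\geq2$. An honest prover answers without error using $\mathcal{O}(mn^d/\log n)$ gates. Any prover whose accuracy exceeds $1/2$ by a constant needs $\Omega(mn^d/\log(mn))$ two-qubit operations, even if ancillas, single-qubit operations, feed-forward and classical computation are free. No hardness assumption or oracle is used. The same test bounds the prover's quantum memory and, for $d\geq3$, his non-Clifford gates. We also solve exactly a shallow instance for small devices.
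\end{abstract}

\maketitle

\section{Introduction}

Quantum processors are now used remotely, and they are advertised by the number of qubits they hold and the number of gates they can run. A customer would like to check both numbers without trusting the owner.

Lin and Wen \cite{LW} proposed the DCP challenge as a test of noisy intermediate-scale quantum (NISQ) devices. Alice, the verifier, sends DCP samples, and Bob, the prover, must find the parity of their secret. He passes if he outperforms one particular single-qubit measurement. No bound on other strategies is given, so it is left open what a successful Bob must have done.

Other tests do come with proofs. Chao and Reichardt \cite{CR} certify quantum memory unconditionally with a one-way quantum channel, but their honest prover needs no entangling gate. A classical verifier can certify memory under the learning with errors assumption \cite{HMOY}, and quantum work, measured in queries, in the random oracle model \cite{BM}. When trusted measurements can be made on the prover's state, one can witness its measurement-assisted depth, at a sample cost exponential in that depth \cite{Du}. One can also certify its fidelity with a phase state \cite{HPS}, and counting arguments \cite{BCHKP} then bound the size of unitary circuits preparing it.

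We ask two things of a test of computation capability. It should be sound against every strategy, including those that trade gates for measurements and classical computation, or share work between samples. It should also be tight, so that the work certified is comparable to the work the honest prover does.

This article presents the phase DCP challenge, which has both properties. Alice needs two qubits and at most $n$ $CNOT$ gates per sample, while the work certified per sample can be an arbitrarily large polynomial in $n$. For polynomially many samples, we determine up to a constant factor the best advantage Bob can buy with a given number of gates, once he can afford one sample. To our knowledge, this is the first protocol that certifies a superlinear number of gates of an adaptive prover both unconditionally and tightly. The proof counts the dimension spanned by tensor powers of all the states Bob can reach, including those reached with very small probability.

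\section{Preliminary}

\subsection{Dihedral coset problem}

Throughout, $N=2^n$, integers modulo $N$ are identified with $n$-bit strings, and $\log$ has base $2$.

\begin{definition}[Signed DCP sample]
For $x,s\in\{0,\dots,N-1\}$ and $e\in\{0,1\}$, let $x'=(x+s)\bmod N$ and
\begin{equation}
\ket{\psi_{x,s,e}}=\frac{\ket{0}\ket{x}+(-1)^e\ket{1}\ket{x'}}{\sqrt2}.
\end{equation}
The first qubit is the reflection qubit, and the other $n$ are the data qubits. An ordinary DCP sample has $e=0$.
\end{definition}

Two qubits suffice to send this state. Alice prepares the reflection qubit in $H\ket{e}$. For each $i$, she prepares $\ket{x_i}$, applies a $CNOT$ from the reflection qubit if $x_i\neq x_i'$, and sends the target. She sends the reflection qubit last.

In the challenge of \cite{LW}, Bob receives $\ell=mt$ ordinary samples, in $t$ batches of $m\geq2$, with independent uniform $x$ and a common $s$. A quantum Fourier transform (QFT) and a measurement of the data qubits give a uniform label $k$, and leave the reflection qubit in
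\begin{equation}\label{eq:label}
\frac{\ket0+\exp(2\pi i ks/N)\ket1}{\sqrt2}.
\end{equation}
Two labels differing by $N/2$ form a collision. If a batch contains one, the honest algorithm \emph{ParitySolve} finds the parity of $s$ with probability $1/2$. If no batch succeeds, it guesses. Bob is accepted when his accuracy exceeds
\begin{equation}
p_H=1-\tfrac12\left(1-1/N\right)^{\ell},
\end{equation}
the accuracy of the $H$-basis method of \cite{LW}.

\subsection{New variant}\label{sec:variant}

We draw a fresh secret for every sample and add a classical question.

\begin{definition}[Phase DCP]
The input is $\ket{\psi_{x,s,e}}$, with $x,s,e$ uniform and independent, and a polynomial $f:\F_2^n\to\F_2$. The task is to output $b\in\F_2$ and $y\in\F_2^n$ such that
\begin{equation}\label{eq:check}
b=e\oplus g(x)\oplus g(x'),\qquad g(z)=f(z)\oplus y\cdot z.
\end{equation}
\end{definition}

For $f=0$, this is the equation test for claw states of Brakerski \emph{et al.} \cite{BCMVV}. Parity checks of this kind also appear in the hidden matching problem \cite{BJK}.

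The honest algorithm, \emph{PhaseSolve}, applies $\ket z\mapsto(-1)^{f(z)}\ket z$ to the data qubits and measures all $n+1$ qubits in the $H$ basis. The outcome $(b,y)$ has amplitude
\begin{equation}\label{eq:amp}
\frac{(-1)^{g(x)}+(-1)^{b+e+g(x')}}{2\sqrt N},
\end{equation}
so Eq.~(\ref{eq:check}) always holds.

For a fixed degree $d\geq2$, \emph{PhaseSolve} needs $\mathcal{O}(n^d/\log n)$ gates and no ancilla. To see this, write $f=f'+\sum_\mu\mu\, q_\mu$. Here $\deg f'<d$, the index $\mu$ runs over the monomials of degree $d-2$, and $q_\mu$ is quadratic in the variables outside $\mu$.

By Dickson's theorem \cite[Ch.~15]{MS}, an invertible linear change of those variables turns $q_\mu$ into a sum of products of disjoint pairs plus an affine function. Any invertible linear map costs $\mathcal{O}(n^2/\log n)$ $CNOT$ gates \cite{PMH}. After this change, $\mu\,q_\mu$ has $\mathcal{O}(n)$ monomials. The phase of each acts on at most $d$ qubits and costs $\mathcal{O}(1)$ gates. We then undo the change. There are $\mathcal{O}(n^{d-2})$ choices of $\mu$, and $f'$ has $\mathcal{O}(n^{d-1})$ monomials, which gives the stated total.

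\subsection{Measurement method}

With $f=0$ and $e=0$, Eq.~(\ref{eq:amp}) shows that $y$ selects just the least significant bit with probability $1/N$, and that $b=s\bmod2$ in this case. This confirms for every $n$ the $H$-basis method, which was found numerically in \cite{LW}.

Single-qubit measurements can do much better. Griffiths and Niu \cite{GN} showed that a QFT followed by measurement needs only single-qubit gates, measurements and feed-forward. Ettinger and H\o yer \cite{EH} showed that separate measurements on $\mathcal{O}(n)$ states of the form (\ref{eq:label}) suffice to solve the dihedral hidden subgroup problem. Combining the two ideas gives the following attack, analyzed in appendix~\ref{app:attack}.

\begin{proposition}\label{prop:attack}
In the challenge of \cite{LW}, a prover without any two-qubit gate can exceed $p_H$ whenever $n\geq2$, and can match ParitySolve when $t=1$. For $n\geq4$, he can reach accuracy $1-\frac N2(0.812)^{\ell}$.
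\end{proposition}

For the instance $(m,n,t)=(9,6,4)$ of \cite{LW}, this exceeds $98.2\%$, while \emph{ParitySolve} stays below $82\%$. For $(21,9,9)$, it exceeds $1-10^{-14}$, while \emph{ParitySolve} stays below $91\%$. A better honest algorithm cannot restore a useful gap once $\ell$ is a large multiple of $n$. This is why our variant never reuses a secret.

\section{Protocol}

Alice and Bob agree on $n$, the degree $d$, the number of cells $m$ and the number of repetitions $r$. Each repetition has three steps.
\begin{enumerate}
\item Alice sends $m$ independent signed DCP samples, one for each cell of Bob's device.
\item After they are delivered, she announces independent uniformly random polynomials $f_1,\dots,f_m$ of degree at most $d$.
\item Bob returns $(b_j,y_j)$ for each cell $j$, and Alice checks Eq.~(\ref{eq:check}).
\end{enumerate}
The accuracy $\mathbf p$ is the fraction of the $mr$ answers that are correct, and $p=\E\,\mathbf p$. A random guess gives $p=1/2$.

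An \emph{operation} is any quantum instrument, such as a gate, a measurement or a reset. Bob always has unlimited classical memory, computation and randomness. He may choose each operation according to everything he has seen, and he need not respect the division into cells.

\begin{definition}[Prover classes]
The following limits apply to each repetition.
\begin{itemize}
\item A $G$-entangling prover starts with any number of ancillas in $\ket0$. He applies any number of single-qubit operations and at most $G$ two-qubit operations.
\item A $(G,Q)$-online prover is unrestricted before step 2. From then on, he has $Q\geq2$ qubits and applies at most $G$ operations on one or two qubits.
\item A $q$-storage prover holds at most $q$ qubits at step 2, and is otherwise unrestricted.
\item A $G$-non-Clifford prover starts with any number of ancillas in $\ket0$. He applies any number of Clifford gates and computational basis measurements, and at most $G$ other single-qubit operations.
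\end{itemize}
\end{definition}

We call $p_B$ a \emph{baseline} for a class if every prover in it satisfies $p\leq p_B$ and, for $0<\epsilon\leq1/2$,
\begin{equation}\label{eq:baseline}
\Pr[\mathbf p\geq p_B+\epsilon]\leq\exp(-2\epsilon^2mr).
\end{equation}
Alice accepts when $\mathbf p\geq p_B+\epsilon$, and concludes that Bob is outside the class. Below, $c,C,n_0>0$ depend only on $d$.

\begin{theorem}\label{thm:main}
Fix $d\geq2$, and let $n\geq n_0$ and $m,r\geq1$. The honest prover has $\mathbf p=1$, using $m(n+1)$ qubits and $\mathcal{O}(mn^d/\log n)$ operations per repetition. The following are baselines.

(a) For $G$-entangling provers,
\begin{equation}
p_B=\frac12+C\,\frac{G\log(mn)}{mn^d}+2^{-n/(6d)}.
\end{equation}

(b) For $(G,Q)$-online provers, the same expression with $\log(Qn)$ in place of $\log(mn)$.

(c) For $q$-storage provers, already for $n\geq4$,
\begin{equation}
p_B=\frac12+\frac{q+2m}{2m(n-2)}.
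\end{equation}
\end{theorem}

Parts (a) and (b) are our main result. Part (c) is a dimension test in the spirit of \cite{CR}, obtained from the same data. The number of samples needed does not grow with $n$. With $\epsilon=1/4$, a total of $mr=111$ samples makes the bound (\ref{eq:baseline}) smaller than $10^{-6}$.

Well below the cost of one sample, Bob gains almost nothing.

\begin{theorem}\label{thm:threshold}
Fix $d\geq2$ and let $n\geq n_0$. Then $p\leq\frac12+2^{-n/(4d)}$ for

(a) every $G$-entangling prover with $G\leq cn^d/\log(mn)$;

(b) every $G$-non-Clifford prover with $G\leq cn^{d/2}$, provided $d\geq3$.
\end{theorem}

These gate bounds are asymptotic, and our constants are too weak for small devices. For those, Alice can use a \emph{shallow instance}. Here $n$ is even and every polynomial is
\begin{equation}
f(z)=z_1z_2\oplus z_3z_4\oplus\dots\oplus z_{n-1}z_n,
\end{equation}
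so \emph{PhaseSolve} has a single layer of $n/2$ $CZ$ gates.

\begin{proposition}\label{prop:shallow}
In the shallow instance with $m=1$, consider $G$-entangling provers whose two-qubit operations are $CNOT$ or $CZ$ gates. For $0\leq G\leq n/2$, their best accuracy is exactly $\frac12+2^{G-n/2-1}$, and this value is a baseline.
\end{proposition}

Three qubits therefore give a proven gap of $25\%$ over all provers without entangling gates. In \cite{LW}, a gap of this size over the $H$-basis method alone takes $210$ qubits. Seven qubits give $100\%$ against $56.25\%$.

The proofs are in appendices~\ref{app:prob} to~\ref{app:small}.

\section{Possible cheating methods}

The simplest method is to solve some cells and guess the others. Let $T=\mathcal{O}(n^d/\log n)$ be the cost of one cell. With $T\leq G\leq mT$ gates, Bob reaches $p=\frac12+\lfloor G/T\rfloor/(2m)$. For $m$ polynomial in $n$, Theorem~\ref{thm:main}(a) then gives
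\begin{equation}
\sup p-\frac12=\Theta\!\left(\frac{G\log n}{mn^d}\right)
\end{equation}
over this whole range. Joint processing of cells and approximate circuits gain at most a constant factor. Likewise, storing $\lfloor q/(n+1)\rfloor$ samples attains part (c) up to $\mathcal{O}(1/n+1/m)$.

Bob could also prepare an entangled resource in advance and drive it by measurements. Part (a) charges him for that preparation. Part (b) grants it for free, and shows that a device of polynomial size still needs $\Omega(mn^d/\log n)$ operations after step 2 for a constant advantage.

A third method is to spend many gates only on favorable runs. Compare such a prover with a copy that starts guessing when its budget $G$ is exhausted. By Eq.~(\ref{eq:baseline}), the probability that he is accepted and stays within the budget in every repetition is at most $\exp(-2\epsilon^2mr)$.

Finally, Bob can trade non-Clifford gates for ancillas. For even $d$, he computes all monomials of degree at most $d/2$ with $\mathcal{O}(n^{d/2})$ Toffoli gates. The polynomial $f$ is quadratic in these, so he applies its phase with Clifford gates and uncomputes. Hence Theorem~\ref{thm:threshold}(b) is tight for $m=1$ and even $d\geq4$.

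\section{Other applications}

The accuracy is a benchmark that needs no noise model. Let $m=1$, and let $F$ be the probability that Bob's device correctly identifies a uniformly random vector of the basis measured by \emph{PhaseSolve}, averaged over $f$. Let $F'$ be the probability that it reports the right $y$ and the wrong $b$. Eq.~(\ref{eq:effect}) below gives $2p-1=F-F'$. Since $0\leq F'\leq1-F$,
\begin{equation}
2p-1\leq F\leq p.
\end{equation}
Alice computes this score by evaluating $f$ at two points per sample, without simulating a circuit.

Verification tolerates noise. If a cell suffers a fault in transmission or processing with probability at most $\eta$, the honest accuracy is at least $1-\eta$. For $m$ polynomial in $n$, any constant $\eta<1/2$ still certifies a constant fraction of the honest gates.

The test also certifies depth. A layer on $Q$ qubits has at most $Q$ operations, so a constant advantage requires $\Omega(mn^d/(Q\log(Qn)))$ layers after step 2, even with feed-forward.

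\section{Generalization}

The gate bounds use the polynomials only through the moment estimate of Lemma~\ref{lem:moment}. They extend to any distribution of Boolean functions that is invariant under adding linear functions and has a comparable estimate.

The honest prover uses no gates between cells. To treat a whole chip as one unit, Alice takes $m=1$ and lets the sample fill it. Her own device still has two qubits. She may also protect the samples with any error-correcting code chosen independently of the polynomials. Parts (b) and (c) of Theorem~\ref{thm:main} are unaffected, because those provers could have done the encoding themselves.

\section{Conclusions}

The original DCP challenge can be passed without entangling gates. With fresh secrets and a random polynomial, the same kind of samples certifies two-qubit gates up to a constant factor, together with memory and non-Clifford gates.

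Alice's source must be trusted, and her classical message has $\Theta(n^d)$ bits per sample. What is certified is the work done on her qubits, and no claim is made about the hardness of classical simulation. It remains open to make the superlinear bounds useful at NISQ sizes, and to find how the non-Clifford cost grows with $m$.

\appendix

\section{Attack on the original challenge}\label{app:attack}

By \cite{GN}, Bob obtains $k$ and the state (\ref{eq:label}) without two-qubit gates. Measuring it in the basis $(\ket0\pm e^{i\alpha}\ket1)/\sqrt2$ gives outcome probabilities $\cos^2(u/2)$ and $\sin^2(u/2)$, where $u=2\pi ks/N-\alpha$.

For the first two claims, he uses an angle $\alpha_k$ for label $k$. He sets $\alpha_0=0$, draws $\alpha_k$ uniformly for $0<k<N/2$, and sets $\alpha_{k+N/2}=\alpha_k$. If the label $N/2$ occurs, its outcome is the parity of $s$. Otherwise, he takes the first collision, if there is one. Its two outcomes agree with probability
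\begin{equation}
\tfrac12+\tfrac12(-1)^s\,\E\cos^2u=\tfrac12+\tfrac14(-1)^s,
\end{equation}
so he is right with probability $3/4$. With no collision, he guesses. His accuracy is
\begin{equation}
p_H+\tfrac14\Pr[\text{a collision and no label }N/2],
\end{equation}
which exceeds $p_H$ for $N\geq4$. It is also at least $\frac12+\frac14\Pr[\text{a collision}]$, the accuracy of \emph{ParitySolve} for $t=1$.

For the last claim, he draws a fresh uniform $\alpha$ for every sample and outputs the parity of the most likely secret. Fix $s'$ with $s'-s$ odd, and let $u'=u+2\pi k(s'-s)/N$. Then $u$ is uniform, and $k(s'-s)$ is uniform modulo $N$ and independent of $u$. For any $\varphi$,
\begin{equation}
\sum_{k=0}^{N-1}\left|\cos(\varphi+\pi k/N)\right|\leq\frac1{\sin(\pi/2N)}.
\end{equation}
This follows by reducing the angles modulo $\pi$ to $[-\pi/2,\pi/2)$ and summing a geometric series. Since $\E|\cos(u/2)|=\E|\sin(u/2)|=2/\pi$, the Bhattacharyya coefficient of one sample is
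\begin{align}
B&=\E\left[\left|\cos\tfrac u2\cos\tfrac{u'}2\right|+\left|\sin\tfrac u2\sin\tfrac{u'}2\right|\right]\nonumber\\
&\leq\frac{4}{\pi N\sin(\pi/2N)}<0.812\qquad(N\geq16).
\end{align}
The square root of the likelihood ratio of $s'$ to $s$ has mean $B^\ell$. By Markov's inequality, $s'$ is at least as likely as $s$ with probability at most $B^\ell$. A union bound over the $N/2$ values of $s'$ proves Proposition~\ref{prop:attack}.

\section{Analytical probability}\label{app:prob}

Write $\ket g=N^{-1/2}\sum_z(-1)^{g(z)}\ket z$ and $\psi=\proj{\psi_{x,s,e}}$. Fix $f$ and an answer $(b,y)$. The variables $x,x',e$ are uniform and independent, so $\E\,\psi=I/(2N)$ and
\begin{equation}
\E\left[(-1)^{b+e+g(x)+g(x')}\psi\right]=\frac{(-1)^b}{2N}X\otimes\proj g.
\end{equation}
The mean of $\psi$ times the indicator of a correct ($+$) or wrong ($-$) answer is therefore $A^\pm/(2N)$, where
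\begin{equation}\label{eq:effect}
A^\pm=\tfrac12\left(I\pm(-1)^bX\otimes\proj g\right).
\end{equation}

For fixed polynomials, Bob's strategy in one repetition is a measurement on the $m$ samples. Let $M$ be its element for a given list of answers. These answers occur together with given verdicts with probability
\begin{equation}
\frac{\Tr\big[M\bigotimes_jA_j^\pm\big]}{(2N)^m}=\bra\Phi\Big(\bigotimes_jA_j^\pm\Big)\otimes M\ket\Phi.
\end{equation}
Here $\ket\Phi$ consists of $m(n+1)$ Bell pairs, and we used that $A_j^\pm$ is real and symmetric. So we may assume that Bob receives halves of Bell pairs. Alice keeps the other halves, called the reference, and measures $\{A_j^\pm\}$ on cell $j$ after he answers.

She can do this in two stages. She first measures the projector $\Pi_j=\proj{g_j}$ on the reference data qubits of the cell. If it succeeds, we say the cell \emph{clicks}, and she measures $(-1)^{b_j}X$ on the remaining qubit. Otherwise her verdict is a fair coin.

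For a set $J$ of cells, let $\Pi_J=\prod_{j\in J}\Pi_j$. Let $w_J$ be the probability that all cells in $J$ click, averaged over the polynomials. In one repetition,
\begin{equation}\label{eq:mean}
p\leq\tfrac12+\tfrac12\max_jw_{\{j\}}.
\end{equation}
Conditioning on earlier repetitions leaves Bob in his class, because new samples and polynomials are independent of the past. All bounds on $w_J$ below thus hold conditionally on the past.

\begin{lemma}\label{lem:tail}
Suppose $w_J\leq\Lambda\beta^{|J|}$ for all $J$ and all provers in a class. For any $\lambda\geq2$, the value $\frac12+\frac\sigma{2m}$ is a baseline, where
\begin{equation}
\sigma=\frac{\log\Lambda+m\log(1+\lambda\beta)}{\log(1+\lambda)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ count the clicks and $K$ the correct answers in one repetition. Then
\begin{equation}
\E(1+\lambda)^S=\sum_J\lambda^{|J|}w_J\leq\Lambda(1+\lambda\beta)^m=(1+\lambda)^\sigma.
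\end{equation}
Since $\ln(1+\lambda)\geq1$, Jensen's inequality gives $\E S\leq\sigma$ and $\E e^{\theta S}\leq e^{\theta\sigma}$ for $0\leq\theta\leq1$. Cells that do not click contribute independent fair coins. Hence $\E(2K-m)\leq\sigma$ and
\begin{equation}
\E e^{\theta(2K-m)}\leq(\cosh\theta)^m\,\E e^{\theta S}\leq e^{m\theta^2/2+\theta\sigma}.
\end{equation}
Multiplying over the repetitions and applying Markov's inequality with $\theta=2\epsilon$ gives Eq.~(\ref{eq:baseline}).
\end{proof}

\section{Tensor powers of phase states}

Let $n\geq2d$, and set
\begin{equation}
a=\lfloor n/(2d)\rfloor,\qquad h=a^{d-1}.
\end{equation}
The next lemma is a form of the known fact that random low-degree polynomials are rarely biased \cite{BHL,BHHKK}. See \cite{AAGW} for the related design property of phase states. We include a direct proof.

\begin{lemma}\label{lem:moment}
For a uniformly random polynomial $g$ of degree at most $d$, the operator $\rho=\E\,\proj g^{\otimes h}$ has norm $\|\rho\|\leq(d2^{-a})^h$.
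\end{lemma}

\begin{proof}
The entry of $\rho$ between $(z_1,\dots,z_h)$ and $(z'_1,\dots,z'_h)$ is $N^{-h}$ if $\sum_i\mu(z_i)=\sum_i\mu(z_i')$ in $\F_2$ for all monomials $\mu$ of degree at most $d$. Otherwise it is $0$. So $\rho$ is a direct sum of constant blocks. Its norm is the largest probability that these sums take prescribed values, for uniform $z_1,\dots,z_h\in\F_2^n$.

Select $d$ disjoint blocks of $2a$ coordinates, and let $u_i^1,\dots,u_i^d$ be the corresponding parts of $z_i$. Put $W_i=u_i^1\otimes\dots\otimes u_i^{d-1}$. The sums determine $\sum_iW_i\otimes u_i^d$. Given the $W_i$, this tensor is uniform in a space of dimension $2aR$, where $R$ is the rank of $W_1,\dots,W_h$. Thus $\|\rho\|\leq\E\,2^{-2aR}$.

We claim that if $Y\subseteq(\F_2^{2a})^k$ has density greater than $k2^{-a}$, then the tensors $u^1\otimes\dots\otimes u^k$ from $Y$ span at least $a^k$ dimensions. For $k=1$, this holds because $|Y|>2^a$. For $k>1$, more than $2^a$ values of $u^1$ must have a fiber of density greater than $(k-1)2^{-a}$. Choose $a$ linearly independent ones. By induction, each contributes a subspace of dimension at least $a^{k-1}$, and these subspaces form a direct sum. This proves the claim.

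The span of $W_1,\dots,W_{i-1}$ has dimension less than $h=a^{d-1}$. By the claim, it contains $W_i$ with conditional probability at most $(d-1)2^{-a}$. Therefore
\begin{equation*}
\E\,2^{-2aR}\leq\left((d-1)2^{-a}+2^{-2a}\right)^h\leq(d2^{-a})^h.\qedhere
\end{equation*}
\end{proof}

A net over Bob's gates is poorly suited to our setting. After an unlikely measurement outcome, the normalized state can be arbitrarily sensitive to the gates, and we must control exponentially small overlaps. We instead extend the symmetric subspace argument that bounds the overlap of random states with product states \cite{Harrow}. A different dimension count was used in \cite{SHEF} for exact preparation with postselection.

\begin{lemma}\label{lem:span}
Let $\mathcal V$ be a set of nonzero vectors on a system containing the reference data qubits of $J$. Suppose $\mathcal V$ does not depend on the polynomials, and the vectors $v^{\otimes h}$, $v\in\mathcal V$, span at most $\Delta$ dimensions. Then
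\begin{equation}
\E_f\sup_{v\in\mathcal V,\,y}\frac{\bra v\Pi_J\ket v}{\braket{v|v}}\leq\Delta^{1/h}\left(N^{1/h}d2^{-a}\right)^{|J|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ project onto that span. The $h$th power of the ratio is the expectation of $\Pi_J^{\otimes h}$ in a unit vector in the range of $P$. It is therefore at most $\Tr[P\,\Pi_J^{\otimes h}]$.

Bound the maximum over $y=(y_j)_{j\in J}$ by the sum over its $N^{|J|}$ values. For fixed $y$, the $g_j$ are independent uniform polynomials, so $\E\,\Pi_J^{\otimes h}=\rho^{\otimes|J|}\otimes I$. The $h$th moment of the supremum is then at most $N^{|J|}\Delta\|\rho\|^{|J|}$. Lemma~\ref{lem:moment} and Jensen's inequality finish the proof.
\end{proof}

To estimate $\Delta$, suppose $v$ is a fixed multilinear function of $G_2$ matrices of size $4\times4$ and $G_1$ matrices of size $2\times2$. Then $v^{\otimes h}$ is a fixed linear function of the tensor product of their $h$th tensor powers. The $h$th powers of vectors in $\mathbb C^k$ span $\binom{h+k-1}{k-1}\leq(h+1)^{k-1}$ dimensions. Such a family therefore contributes at most
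\begin{equation}\label{eq:family}
(h+1)^{15G_2+3G_1}
\end{equation}
to $\Delta$. For a union of families, we add the contributions.

\section{Bounds on gates}

We refine Bob's operations so that every outcome has a single Kraus operator. He may ignore the extra information, so this loses no generality. Given the polynomials, his randomness and all outcomes, his answers are fixed and the joint state is a pure vector $v$. If $v$ always belongs to $\mathcal V$, Lemma~\ref{lem:span} bounds $w_J$, whatever the probabilities of the branches.

\emph{Online provers.} Condition on the outcomes before step 2. The reference and Bob's $Q$ qubits are then in a state $\ket\Omega$ independent of the polynomials. Padding with identities, every final vector has the form
\begin{equation}
v=L_G\cdots L_1\ket\Omega,
\end{equation}
where each $L_i$ is a $4\times4$ matrix on a pair of qubits. There are at most $Q^{2G}$ sequences of pairs, so $\Delta\leq Q^{2G}(h+1)^{15G}$. This holds for every $\ket\Omega$, and we may average over the conditioning.

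\emph{Entangling provers.} Fix $J$ and a branch. Ancillas that meet no two-qubit operation are tensor factors and can be dropped. Number the others in order of first use, and pad with $\ket0$, so that Bob has $Q=m(n+1)+2G$ qubits. On each qubit that meets a two-qubit operation, absorb the single-qubit Kraus operators into the two-qubit ones.

Each remaining received qubit carries one $2\times2$ matrix and forms a tensor factor with its reference partner. Unless it is one of the $n|J|$ data qubits of $J$, the projector $\Pi_J$ acts trivially on that factor. We can then replace its matrix by the identity without changing the ratio in Lemma~\ref{lem:span}. What is left is obtained from $\ket\Phi\ket{0}^{\otimes2G}$ by $n|J|$ single-qubit matrices at fixed positions and $G$ two-qubit matrices. By Eq.~(\ref{eq:family}),
\begin{equation}
\Delta\leq Q^{2G}(h+1)^{15G+3n|J|}.
\end{equation}

In both cases, Lemma~\ref{lem:span} gives $w_J\leq\Lambda\beta_0^{|J|}$ with
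\begin{align}
\log\Lambda&=\frac Gh\left(2\log Q+15\log(h+1)\right),\\
\beta_0&=\left(2(h+1)^3\right)^{n/h}d2^{-a}.
\end{align}
Since $h=\Theta(n^{d-1})$ and $d\geq2$, the exponent $n/h$ is bounded. Thus $\beta_0\leq n^{\mathcal{O}(1)}2^{-n/(2d)}$, which is at most $\beta=2^{-n/(3d)}$ for large $n$. Lemma~\ref{lem:tail} with $\lambda=2^{n/(6d)}$ yields
\begin{equation}
\frac\sigma{2m}\leq\frac{3d\log\Lambda}{mn}+2^{-n/(6d)}.
\end{equation}
As $\log\Lambda=\mathcal{O}(G\log(Qn)/n^{d-1})$, this proves Theorem~\ref{thm:main}(b).

For part (a), take $C\geq1$. We may assume $G\leq mn^d$, since otherwise the stated baseline exceeds $1$. Then $Q\leq4mn^d$ and $\log(Qn)=\mathcal{O}(\log(mn))$, which proves (a).

If $G\leq cn^d/\log(mn)$ with $c$ small enough, then $\log\Lambda\leq n/(12d)$ and $w_{\{j\}}\leq\Lambda\beta\leq2^{-n/(4d)}$. Eq.~(\ref{eq:mean}) gives Theorem~\ref{thm:threshold}(a).

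\emph{Non-Clifford provers.} We combine Lemma~\ref{lem:span} with a stabilizer count of the kind used for $T$-count bounds \cite{LKS,GKW}. Fix a cell $j$. At the end, measure every qubit except its $n$ reference data qubits in the computational basis. This does not change $w_{\{j\}}$. A branch now leaves an $n$-qubit vector $v$. It is produced by Clifford gates, basis projections and $G$ matrices of size $2\times2$, padded with identities if needed.

Cut the wire at each of these matrices. Keep the incoming wire as an output, and feed the outgoing wire from a new Bell pair whose other half is also an output. The new circuit has only Clifford gates and basis projections. Its output is therefore a multiple of a stabilizer state on $k=n+2G$ qubits. Contracting this state with the $G$ matrices recovers $v$ up to a scalar.

There are $2^k\prod_{i=1}^k(2^i+1)$ stabilizer states \cite{AG}, which is at most $2^{k^2}$ for $k\geq5$. Hence
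\begin{equation}
\Delta\leq2^{(n+2G)^2}(h+1)^{3G}.
\end{equation}
For $d\geq3$ and $G\leq cn^{d/2}$, this gives
\begin{equation}
\frac{\log(\Delta N)}h\leq\left(4c^2(2d)^{d-1}+o(1)\right)n.
\end{equation}
Choose $c$ with $4c^2(2d)^{d-1}<1/(4d)$. Lemma~\ref{lem:span} then gives $w_{\{j\}}\leq2^{-n/(4d)}$ for large $n$, and Eq.~(\ref{eq:mean}) proves Theorem~\ref{thm:threshold}(b).

\section{Memory and the shallow instance}\label{app:small}

\emph{Storage provers.} We use a standard collision-entropy argument, as in \cite{BCW}. Let $k=|J|$, $D=N^k$ and $\ket{g_J}=\bigotimes_{j\in J}\ket{g_j}$. We first show that every unit vector $u\in\mathbb C^D$ satisfies
\begin{equation}\label{eq:fourth}
\E|\braket{g_J|u}|^4\leq3^k/D^2
\end{equation}
for independent uniform $g_j$. The signs $\xi_z=(-1)^{g(z)}$ are four-wise independent, because the dual of the Reed--Muller code has distance $2^{d+1}>4$ \cite[Ch.~13]{MS}. (For $d\geq n$, they are fully independent.) For complex variables $Z_z$ independent of these signs, expanding and using Minkowski's inequality gives
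\begin{align}
\E\Big|\sum_z\xi_zZ_z\Big|^4&\leq3\,\E\Big(\sum_z|Z_z|^2\Big)^2\nonumber\\
&\leq3\Big(\sum_z\sqrt{\E|Z_z|^4}\Big)^2.
\end{align}
Eq.~(\ref{eq:fourth}) follows by induction on $k$.

Now condition on Bob's refined outcomes before step 2, and on a basis measurement of all reference qubits other than the data qubits of $J$. These data qubits and Bob's $q$ qubits are in a pure state independent of the polynomials. Their reduced state $\tau$ has rank at most $2^q$. Put $L=\sqrt\tau$.

Bob's answer $y$ splits $\tau$ into positive parts, which can be written $LM_yL$ with $M_y\geq0$ and $\sum_yM_y\leq I$. Apply the Cauchy--Schwarz inequality to the operators $L^{1/2}M_yL^{1/2}$ and $L^{1/2}\proj{g_J}L^{1/2}$, where $g_J$ depends on $y$. It gives
\begin{multline}
\Big(\sum_y\bra{g_J}LM_yL\ket{g_J}\Big)^2\\
\leq\sum_y\Tr[M_yLM_yL]\;\sum_y\bra{g_J}L\ket{g_J}^2.
\end{multline}
The first factor is at most $\sum_y\Tr[M_y\tau]\leq1$. If $\tau=\sum_i\tau_i\proj{u_i}$ is the spectral decomposition, then
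\begin{equation}
\bra{g_J}L\ket{g_J}^2\leq2^q\sum_i\tau_i|\braket{g_J|u_i}|^4.
\end{equation}
By Eq.~(\ref{eq:fourth}), the second factor has mean at most $2^q3^k/D$. Jensen's inequality gives $w_J\leq2^{q/2}(3/N)^{k/2}$.

Apply Lemma~\ref{lem:tail} with $\lambda=1/\beta=\sqrt{N/3}$, which is at least $2$ for $n\geq4$. We get $\sigma\leq(q+2m)/(n-\log3)$, which proves Theorem~\ref{thm:main}(c).

\emph{Shallow instance.} The upper bound uses the Schmidt number witness \cite{TH}. Put the odd-numbered data qubits and their reference partners on one side of a cut, and all other qubits on the other side. The initial state has Schmidt rank $1$. Single-qubit Kraus operators do not increase the rank, and a $CNOT$ or $CZ$ at most doubles it.

After a basis measurement of all other qubits, the reference data qubits thus have Schmidt rank at most $2^G$. Every $\ket g$ has $2^{n/2}$ equal Schmidt coefficients, so $w_{\{1\}}\leq2^{G-n/2}$. Eq.~(\ref{eq:mean}) bounds $p$, and the Azuma--Hoeffding inequality gives Eq.~(\ref{eq:baseline}) for $m=1$.

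To attain the bound, Bob treats the reflection qubit and $G$ of the pairs honestly. In each other pair, he measures the first qubit in the computational basis and the second in the $H$ basis. With outcomes $u$ and $u'$, he reports $(0,u\oplus u')$ for that part of $y$. The reference pair is left in $\ket u\otimes H\ket{u'}$, which has squared overlap $1/2$ with its factor of $\ket g$. The cell therefore clicks with probability $2^{G-n/2}$, and every click gives a correct verdict. This proves Proposition~\ref{prop:shallow}.

\begin{thebibliography}{99}

\bibitem{LW} R. Lin and W. Wen, Quantum computation capability verification protocol for NISQ devices with dihedral coset problem, arXiv:2202.06984.

\bibitem{CR} R. Chao and B. W. Reichardt, Quantum dimension test using the uncertainty principle, arXiv:2002.12432.

\bibitem{HMOY} M. Hhan, T. Morimae, Y. Okinaka, and T. Yamakawa, Proofs of quantum memory, arXiv:2510.04159.

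\bibitem{BM} M. Barhoush and R. Movassagh, Quantum Bitcoin: Quantum work with classical verification, arXiv:2612.36291.

\bibitem{Du} Z. Du, J. Liu, E. X. Huber, Z.-W. Liu, and X. Ma, Certifying localizable quantum properties with constant sample complexity, arXiv:2509.17580.

\bibitem{HPS} H.-Y. Huang, J. Preskill, and M. Soleimanifar, Certifying almost all quantum states with few single-qubit measurements, arXiv:2404.07281.

\bibitem{BCHKP} F. G. S. L. Brand\~ao, W. Chemissany, N. Hunter-Jones, R. Kueng, and J. Preskill, Models of quantum complexity growth, arXiv:1912.04297.

\bibitem{BCMVV} Z. Brakerski, P. Christiano, U. Mahadev, U. Vazirani, and T. Vidick, A cryptographic test of quantumness and certifiable randomness from a single quantum device, arXiv:1804.00640.

\bibitem{BJK} Z. Bar-Yossef, T. S. Jayram, and I. Kerenidis, Exponential separation of quantum and classical one-way communication complexity, in Proc. STOC (2004).

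\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes} (North-Holland, 1977).

\bibitem{PMH} K. N. Patel, I. L. Markov, and J. P. Hayes, Optimal synthesis of linear reversible circuits, Quantum Inf. Comput. \textbf{8}, 282 (2008).

\bibitem{GN} R. B. Griffiths and C.-S. Niu, Semiclassical Fourier transform for quantum computation, Phys. Rev. Lett. \textbf{76}, 3228 (1996).

\bibitem{EH} M. Ettinger and P. H\o yer, On quantum algorithms for noncommutative hidden subgroups, Adv. Appl. Math. \textbf{25}, 239 (2000).

\bibitem{BHL} I. Ben-Eliezer, R. Hod, and S. Lovett, Random low-degree polynomials are hard to approximate, Comput. Complexity \textbf{21}, 63 (2012).

\bibitem{BHHKK} A. Bhrushundi, P. Harsha, P. Hatami, S. Kopparty, and M. Kumar, On multilinear forms: Bias, correlation, and tensor rank, in Proc. APPROX/RANDOM (2020).

\bibitem{AAGW} O. Alrabiah, S. Arunachalam, S. Grewal, and J. Wright, No low-degree tests for quantum states, arXiv:2608.00265.

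\bibitem{Harrow} A. W. Harrow, The church of the symmetric subspace, arXiv:1308.6595.

\bibitem{SHEF} R. Suzuki, J. Haferkamp, J. Eisert, and P. Faist, Quantum complexity phase transitions in monitored random circuits, arXiv:2305.15475.

\bibitem{LKS} G. H. Low, V. Kliuchnikov, and L. Schaeffer, Trading T gates for dirty qubits in state preparation and unitary synthesis, arXiv:1812.00954.

\bibitem{GKW} D. Gosset, R. Kothari, and K. Wu, Quantum state preparation with optimal T-count, arXiv:2411.04790.

\bibitem{AG} S. Aaronson and D. Gottesman, Improved simulation of stabilizer circuits, Phys. Rev. A \textbf{70}, 052328 (2004).

\bibitem{BCW} M. Berta, P. J. Coles, and S. Wehner, Entanglement-assisted guessing of complementary measurement outcomes, Phys. Rev. A \textbf{90}, 062127 (2014).

\bibitem{TH} B. M. Terhal and P. Horodecki, Schmidt number for density matrices, Phys. Rev. A \textbf{61}, 040301(R) (2000).

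\end{thebibliography}

\end{document}
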